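\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}[1]{\mathbbm{1}\{#1\}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\begin{document}
\title{The Stability Threshold of Spatial Birth-Death Wireless Networks on the Infinite Plane with General File Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much traffic an infinite wireless network can carry when links arrive as a space-time Poisson process, send a file at the Shannon rate with interference treated as noise, and then leave. The answer was known for a bounded region with exponential file sizes, and the case of the whole plane was open. We allow any bounded and integrable path loss function $L$ and any file size distribution. For links of length $T$, the network has a stationary regime when the offered traffic per unit area and bandwidth is below $L(T)/(2\pi\ln(2)\gamma)$, where $\gamma=\int_0^\infty rL(r)dr$. Above this value, the number of links in every disc grows linearly in time almost surely. For $T=0$, the threshold is the constant at which the area spectral efficiency of an ultradense cellular network saturates. Below the threshold, we give an explicit bound on the mean delay that depends on the file sizes only through their mean, and we prove that the ratio of delay to file size has an exponential tail. Case studies cover common path loss models, heavy-tailed files, random link lengths, and bounded networks.
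\end{abstract}

\section{Introduction}
In a wireless network that carries files, the density of active transmitters is set by the traffic. A link that sees strong interference is served slowly. It therefore stays longer and slows down its neighbors, which in turn slow down theirs. The basic question is how much traffic can be offered before this feedback runs away. In an infinite network, arbitrarily congested regions exist at all times, and one has to decide whether they dissolve or spread. This paper identifies the threshold between these two behaviors for the spatial birth-death model of Sankararaman and Baccelli \cite{SB17} on the whole plane.

\subsection{Related Work}
The analysis in \cite{SB17} is for a torus, links of fixed length, and exponential file sizes. The state is then a Markov jump process, and its critical arrival rate is found in closed form. The extension to $\R^2$ is left there as an open problem, and non-exponential files are studied only by simulation. Popineau and Baccelli \cite{PB22} treated several classes of users, again on a torus and with exponential files.

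For infinite networks, the closest results concern a lattice version of the model, with exponential files, links of zero length, and a linearized rate. Sankararaman, Baccelli, and Foss \cite{SBF19} constructed its minimal stationary regime below the expected threshold. They proved instability above the threshold in dimension one with monotone interference. Second moments were then obtained by Shneer and Stolyar \cite{SS20}, and exponential moments by Banerjee and Sankararaman \cite{BS20}. These proofs rest on balance equations for powers of the queue lengths, which use the memoryless files and the symmetry of the interference between two links. Neither property is available here. More recently, Baccelli, Feng, and Foss \cite{BFF26} allowed general files in a model with carrier sensing on a compact set. Their argument needs nontrivial exclusion regions, and they describe the infinite continuous case of \cite{SB17} as unsolved. General file sizes have also been treated in wired networks with finitely many routes \cite{Bra10,PTFA12}.

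Our starting point is a result on static networks. AlAmmouri, Andrews, and Baccelli \cite{AAB19} showed that, with a bounded path loss and under mild conditions, the area spectral efficiency (ASE) of a Poisson cellular network tends to $L(0)/(2\pi\ln(2)\gamma)$ as the density grows. Their key idea is that a dense Poisson point process (PPP) is a superposition of many sparse ones. The interference then obeys a law of large numbers, and the rate is governed by its reciprocal, which can be controlled through the convexity of $1/x$. This idea does not apply directly to the dynamic network, since the active links are clustered and do not form a PPP \cite{SB17}.

\subsection{Contributions}
We determine the stability threshold on $\R^2$ for an arbitrary joint distribution of file size and link length. It is given by a single load parameter $\rho$, defined in Section~\ref{sec:metrics}. If $\rho<1$, the network has a stationary regime, to which it converges from the empty state, and the mean delay satisfies an explicit bound (Theorem~\ref{th:stable}). The interference and the slowdown have exponential tails, however heavy-tailed the files are (Theorem~\ref{th:tails}). If $\rho>1$, the backlog grows linearly everywhere, from any initial state (Theorem~\ref{th:unstable}). The same proofs extend the theorem of \cite{SB17} on the torus to general files (Corollary~\ref{cor:torus}). As in \cite{SB17}, the boundary case $\rho=1$ is not treated.

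The new step is to order all past arrivals, whether or not they have left, by their age divided by their size. Those for which this ratio is at most $m$ form a PPP with density proportional to $m$, for every file size distribution. The law of large numbers of \cite{AAB19} applies to these processes. We transfer it to the active links by charging the interference within each pair to the link with the larger ratio.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:metrics} defines load, stability, and delay. The theorems are in Section~\ref{sec:analysis}, and they are applied to specific models in Section~\ref{sec:cases}. Section~\ref{sec:conc} concludes, and the longer proofs are in the appendices.

\textit{\textbf{Notation}}: We write $\ind{\cdot}$ for an indicator, $z^+=\max(z,0)$, $*$ for convolution, and $U=[0,1)^2$. Inequalities between families indexed by links hold term by term.

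\section{System Model}\label{sec:model}
Links arrive according to a homogeneous PPP $\Psi$ on $\R^2\times\R$ with intensity $\lambda>0$. Link $i$ arrives at time $t_i$, has its receiver at $x_i$ and its transmitter at $y_i=x_i+v_i$, and carries a file of $\sigma_i\in(0,\infty)$ bits. The marks $(v_i,\sigma_i)$ are independent and identically distributed (i.i.d.) copies of a pair $(v,\sigma)$, whose law is invariant under rotations of $v$. The model of \cite{SB17} has $|v|=T$ and $\sigma$ exponential.

\textbf{Propagation Model.} We use the class of path loss functions introduced in \cite{AAB19}.

\begin{definition}(Physically feasible path loss)
A measurable function $L:[0,\infty)\to[0,\infty)$ is physically feasible if $L(r)\le L_0=L(0)$ for all $r$, and $\gamma=\int_0^\infty rL(r)dr\in(0,\infty)$.
\end{definition}

The signal power of link $i$ is $s_i=L(|v_i|)$, which is assumed to be positive almost surely (a.s.). The gain from transmitter $j$ to receiver $i$ is $g_{ij}=L(|x_i-y_j|)$. In general, $g_{ij}\ne g_{ji}$.

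\textbf{Rate.} The interference at time $t$, at receiver $i$ and at a location $z$, is
\begin{align}
I_i(t)=\sum_{j\ne i\text{ active at }t}g_{ij},\qquad I(z,t)=\sum_{j\text{ active at }t}L(|z-y_j|).\notag
\end{align}
With unit bandwidth and noise power $N_0>0$, the rate of link $i$ is
\begin{align}
R_i(t)=\E_h\left[\log_2\left(1+\frac{h_is_i}{N_0+\sum_{j\ne i\text{ active at }t}h_jg_{ij}}\right)\right].\label{eq:rate}
\end{align}
The fast fading variables $h_j\ge0$ are i.i.d. with unit mean and finite second moment. Taking $h_j=1$ gives the model without fading. We normalize the size and the rate by the signal power:
\begin{align}
b_i=\frac{\ln(2)\,\sigma_i}{s_i},\qquad \mu_i(t)=\frac{\ln(2)\,R_i(t)}{s_i}.\notag
\end{align}
Since $\ln(1+z)\le z$, we always have $\mu_i(t)\le1/N_0$.

\textbf{Dynamics.} Let $W=(W_i)$ be a family of sojourn times in $[0,\infty]$. Link $i$ is active at time $t$ if $t_i\le t<t_i+W_i$, so $W$ determines all the rates. At these rates, the time that link $i$ needs to send its file is
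\begin{align}
(\T W)_i=\inf\left\{w\ge0:\int_{t_i}^{t_i+w}\mu_i(t)dt\ge b_i\right\}.\label{eq:T}
\end{align}
For a Borel set $B\subset\R^2\times\R$, let $(\T_BW)_i$ equal $(\T W)_i$ if $(x_i,t_i)\in B$, and zero otherwise. The network fed by the arrivals in $B$ obeys the equation $W=\T_BW$.

If $B$ is bounded in space and bounded below in time, this equation has a unique solution, obtained event by event. For general $B$, the network is defined as the limit over such windows increasing to $B$. Lemma~\ref{le:constr} shows that the limit exists and is the least solution. We denote it by $W^B$. The network started empty at time $t$ corresponds to $B=\R^2\times[t,\infty)$.

\section{Stability and Delay Metrics}\label{sec:metrics}
We begin with the parameter that separates the two phases.

\begin{definition}(Load)
Let $b=\ln(2)\sigma/L(|v|)$ and $\nu=\lambda\E[b]$. The load is
\begin{align}
\rho=2\pi\gamma\nu=2\pi\ln(2)\gamma\lambda\,\E\left[\frac{\sigma}{L(|v|)}\right]\in(0,\infty].\label{eq:load}
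\end{align}
\end{definition}

Let $W^*=W^{\R^2\times\R}$. This family is a function of $\Psi$ that commutes with translations, so it is stationary and ergodic in space and time. It is the analog of Loynes' solution \cite{Loy62} and of the minimal stationary regime in \cite{SBF19}, but it may be infinite. Let $N_t(D)$ be the number of links active at time $t$ with receiver in $D$.

\begin{definition}(Stability)
The network is stable if, a.s., $W_i^*<\infty$ for all $i$, and $N_0(D)<\infty$ under $W^*$ for every disc $D$.\footnote{The count $N_t(D)$ always carries a set as its argument, which distinguishes it from the noise power $N_0$.} It is strongly unstable if, when started empty at time $0$, it a.s. satisfies $\liminf_{t\to\infty}N_t(D)/t>0$ for every disc $D$.
\end{definition}

Let $\PP^0$ and $\E^0$ denote the Palm probability and expectation of $\Psi$. Under $\PP^0$, a link $0$ with an independent mark is added to $\Psi$ at the origin at time $0$.

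\begin{definition}(Delay and slowdown)
The mean delay is $\E^0[W_0^*]$. The slowdown of link $i$ is $W_i^*/b_i$.
\end{definition}

By Little's law, the density of active links under $W^*$ is $\lambda\E^0[W_0^*]$. A finite mean delay therefore implies stability.

\section{Performance Analysis}\label{sec:analysis}
We first construct the network and bound the rate. We then treat $\rho<1$, and finally $\rho>1$.

\begin{lemma}\label{le:constr}
For every $B$, the equation $W=\T_BW$ has a least solution $W^B$. Moreover:
\begin{enumerate}
\item $W^B$ is the increasing limit of the families $V^0=0$, $V_i^n=\min\{(\T_BV^{n-1})_i,\,nb_i\}$, and these satisfy $V^n\le\T V^n$.
\item If $\T_BV\le V$, then $W^B\le V$.
\item If $B_k$ increases to $B$, then $W^{B_k}$ increases to $W^B$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:constr}.
\end{proof}

\begin{lemma}\label{le:rate}
Let $c=N_0+L_0\E[h^2]/2$. Then $\mu_i(t)\ge1/(c+I_i(t))$. Also, for each $\delta>0$ there is a finite constant $I_\delta$ such that $\mu_i(t)\le(1+\delta)/I_i(t)$ whenever $I_i(t)\ge I_\delta$.
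\end{lemma}
\begin{proof}
See Appendix~\ref{app:rate}.
\end{proof}

Suppose now that $\rho<1$. Define the \emph{relative age} of link $i$ as $u_i(t)=(t-t_i)/b_i$, and write $u_i=u_i(0)$. It depends only on the arrival of link $i$, and it keeps growing after the link has left. For $m\ge0$, let
\begin{align}
F_i(m)=\sum_{j\ne i:\,0\le u_j\le m}g_{ij},\qquad G_i(m)=\sum_{j\ne i:\,0\le u_j\le m}g_{ji}.\notag
\end{align}
Let $X_m$ be the sum of $L(|x|)$ over the points $x$ of a PPP on $\R^2$ with density $\nu m$. Its mean is $\rho m$. The next lemma is a quantitative form of the law of large numbers used in \cite{AAB19}.

\begin{lemma}\label{le:lln}
The receivers of the links with $0\le u_j\le m$ form a PPP with density $\nu m$, and so do their transmitters. For every measurable $f\ge0$,
\begin{align}
\E\sum_{i:\,x_i\in U,\,u_i\ge0}f(u_i,F_i(u_i))=\nu\int_0^\infty\E[f(m,X_m)]dm,\label{eq:mecke}
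\end{align}
and the same holds with $G_i$ in place of $F_i$. If $0<\epsilon\le1$ and $\kappa=\epsilon^2/(4L_0)$, then
\begin{align}
\PP\{X_m>(\rho+\epsilon)m\}\le e^{-\kappa m},\qquad \E\left[(X_m-(\rho+\epsilon)m)^+\right]\le\frac{L_0}{\epsilon}e^{-\kappa m}.\label{eq:conc}
\end{align}
\end{lemma}
\begin{proof}
The condition $0\le u_j\le m$ means $t_j\in[-mb_j,0]$. The first claim thus follows from the mapping theorem for PPPs, the density being $\lambda\E[mb]$. The Mecke formula \cite[Theorem 4.1]{LP17} states that $\E\sum_{p\in\Psi}f(p,\Psi\setminus\{p\})$ is the integral of $\E[f(p,\Psi)]$ against the intensity measure. Together with the substitution $t=-mb$, it gives \eqref{eq:mecke}.

Next, let $X$ be any sum over a PPP of a function with values in $[0,L_0]$, with $\E[X]<\infty$. The exponential formula for PPPs and the bound $e^z-1-z\le z^2$ for $|z|\le1$ give
\begin{align}
\E\left[e^{\theta(X-\E[X])}\right]\le e^{\theta^2L_0\E[X]},\qquad|\theta|\le1/L_0.\label{eq:mgf}
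\end{align}
Take $\theta=\epsilon/(2L_0)$. Since $\rho<1$, we get $\E[e^{\theta(X_m-(\rho+\epsilon)m)}]\le e^{-\kappa m}$. Then \eqref{eq:conc} follows from Markov's inequality and from $z^+\le e^{\theta z}/(2\theta)$.
\end{proof}

To keep all expectations finite, we work with the approximation $V=V^n$ of $W^*$ from Lemma~\ref{le:constr}, for a fixed $n\ge1$. Activity and interference now refer to $V$, and we set $S_i=V_i/b_i\in(0,n]$. Let $f_i(t)\ge0$ be a quantity attached to link $i$ by a translation-invariant rule. Define
\begin{align}
\av{f}=\E\sum_{i:\,x_i\in U}f_i(0)\ind{i\text{ active at }0}=\lambda\E^0\int_0^{V_0}f_0(t)dt.\label{eq:little}
\end{align}
The second equality follows from the Mecke formula, and it is the usual extension of Little's law \cite{BB03}. In particular, $\av1=\lambda\E^0[V_0]$ and $\av S=\lambda\E^0[V_0^2/b_0]\le\nu n^2$.

We also use the mass transport principle \cite{BLPS99}. If $f(i,j)\ge0$ is attached to pairs of links by a rule invariant under spatial translations, then
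\begin{align}
\E\sum_{i:\,x_i\in U}\sum_jf(i,j)=\E\sum_{i:\,x_i\in U}\sum_jf(j,i).\label{eq:mtp}
\end{align}
To see this, split the inner sum over the squares $U+z$, $z\in\mathbb Z^2$, and translate each term by $-z$.

\begin{lemma}\label{le:jensen}
We have $\av u=\av S/2$. For every convex non-decreasing function $\psi\ge0$, we have $\av{\psi(S)}\le\av{\psi(c+I)}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:little}, because $\int_0^{V_0}(t/b_0)dt=V_0S_0/2$. For the second, let $\bar I$ be the average of $I_0(t)$ over $[0,V_0]$. Then
\begin{align}
b_0\ge\int_0^{V_0}\mu_0(t)dt\ge\int_0^{V_0}\frac{dt}{c+I_0(t)}\ge\frac{V_0}{c+\bar I},\label{eq:harm}
\end{align}
by $V\le\T V$, Lemma~\ref{le:rate}, and the convexity of $1/x$, in this order. Thus $S_0\le c+\bar I$. Jensen's inequality gives $V_0\psi(S_0)\le\int_0^{V_0}\psi(c+I_0(t))dt$, and we conclude by \eqref{eq:little}.
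\end{proof}

Lemma~\ref{le:jensen} bounds the slowdown by the interference. The next proof bounds the interference by a fraction of the slowdown.

\begin{theorem}\label{th:stable}
If $\rho<1$, the network is stable, and
\begin{align}
\E^0[W_0^*]\le\E[b]\left(\frac{2c}{1-\rho}+\frac{12L_0}{(1-\rho)^2}\right).\label{eq:delay}
\end{align}
In the network started empty, the configuration of active links with receivers in a given bounded set converges in total variation to its stationary law under $W^*$.
\end{theorem}
\begin{proof}
Let $\epsilon=(1-\rho)/2$, and let $\chi_{ij}$ indicate that $i\ne j$ and that both links are active at time $0$. Then
\begin{align}
\av I&=\E\sum_{i:\,x_i\in U}\sum_j\chi_{ij}\,g_{ij}\left(\ind{u_j\le u_i}+\ind{u_i<u_j}\right)\notag\\
&=\E\sum_{i:\,x_i\in U}\sum_j\chi_{ij}\left(g_{ij}\ind{u_j\le u_i}+g_{ji}\ind{u_j<u_i}\right)\label{eq:s1}\\
&\le\av{F(u)+G(u)}\label{eq:s2}\\
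&\le2(\rho+\epsilon)\av u+2\nu\int_0^\infty\E\left[(X_m-(\rho+\epsilon)m)^+\right]dm\label{eq:s3}\\
&\le(\rho+\epsilon)\av S+\frac{8\nu L_0^2}{\epsilon^3}.\label{eq:s4}
\end{align}
Here \eqref{eq:s1} applies \eqref{eq:mtp} to the second term. In \eqref{eq:s2}, the requirement that $j$ be active is relaxed to $u_j\ge0$. For \eqref{eq:s3}, write
\begin{align}
F_i(u_i)\le(\rho+\epsilon)u_i+(F_i(u_i)-(\rho+\epsilon)u_i)^+,\notag
\end{align}
sum the last term over all links with $x_i\in U$ and $u_i\ge0$, active or not, and apply \eqref{eq:mecke}. The same is done for $G_i$. Finally, \eqref{eq:s4} uses Lemma~\ref{le:jensen} and \eqref{eq:conc}.

Lemma~\ref{le:jensen} also gives $\av S\le c\av1+\av I$. Since $\av S$ is finite and $1-\rho-\epsilon=\epsilon$,
\begin{align}
\epsilon\av S\le c\av1+8\nu L_0^2/\epsilon^3.\notag
\end{align}
Put $y=\av1/\nu=\E^0[V_0]/\E[b]$. The Cauchy--Schwarz inequality gives $\av S\ge\nu y^2$. Hence $y^2\le cy/\epsilon+8L_0^2/\epsilon^4$, and so $y\le c/\epsilon+3L_0/\epsilon^2$. This bound does not depend on $n$, and monotone convergence proves \eqref{eq:delay}.

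The network started empty at $0$ and observed at $t$ has the law of the network started empty at $-t$ and observed at $0$. By Lemma~\ref{le:constr}, the active set of the latter increases to that of $W^*$ as $t\to\infty$. In a bounded set the limit is finite, so it is a.s. reached at a finite $t$. This gives the convergence in total variation.
\end{proof}

Only the mean of $b$ enters \eqref{eq:delay}. The next theorem shows that the tails of the interference and the slowdown can be bounded in the same generality.

\begin{theorem}\label{th:tails}
Let $\rho<1$ and $\theta=(1-\rho)^2/(72L_0)$. There is a finite constant $C$, depending only on $\rho$, $c$, $L_0$, and $\gamma$, such that under $W^*$, for all $z$, $t$, and $y\ge0$,
\begin{align}
\E\left[e^{\theta I(z,t)}\right]\le C,\qquad\PP^0\{W_0^*>yb_0\mid v_0,\sigma_0\}\le Ce^{-\theta y}.\notag
\end{align}
\end{theorem}
\begin{proof}
We outline the argument here and give it in full in Appendix~\ref{app:tails}. The links of relative age at most $m$ are exponentially unlikely to create interference much above $\rho m$. Any excess must come from active links whose slowdown exceeds $m$. Since $\rho<1$, this observation and Lemma~\ref{le:jensen} give a closed inequality for an exponential moment. The bound for a given file is obtained by treating that link as a permanent interferer.
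\end{proof}

\begin{corollary}\label{cor:mom}
If $\rho<1$ and $p>0$, then $\E^0[(W_0^*)^p]<\infty$ if and only if $\E[b^p]<\infty$.
\end{corollary}
\begin{proof}
The bound $\mu_0\le1/N_0$ gives $W_0^*\ge N_0b_0$. Conversely, by Theorem~\ref{th:tails}, $\E^0[(W_0^*/b_0)^p\mid v_0,\sigma_0]$ is bounded by a constant.
\end{proof}

We now turn to loads above one, including $\rho=\infty$.

\begin{theorem}\label{th:unstable}
If $\rho>1$, the network is strongly unstable. The same linear growth holds for every solution from every initial configuration. In particular, there is no time-stationary regime with locally finitely many links.
\end{theorem}
\begin{proof}
In a large square, we prescribe sojourn times proportional to the arrival times, with a suitable spatial profile. By the law of large numbers, the interference that they create forces later links to stay at least as long as prescribed. A burst of arrivals starts this mechanism with positive probability, and by ergodicity it is eventually started. Appendix~\ref{app:unstable} has the complete proof.
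\end{proof}

Substituting $|v|=T$ in \eqref{eq:load} answers the question of \cite{SB17}.

\begin{corollary}\label{cor:thr}
For links of fixed length $T$ and any file size distribution, the network on $\R^2$ is stable if $\lambda<\lambda_c$ and strongly unstable if $\lambda>\lambda_c$, where
\begin{align}
\lambda_c=\frac{L(T)}{2\pi\ln(2)\gamma\,\E[\sigma]}.\notag
\end{align}
\end{corollary}

The product $\lambda_c\E[\sigma]$ has the units of an ASE, and for $T=0$ it is the plateau found in \cite{AAB19}. The plateau is a limit at infinite density, yet it governs the network even when typical densities are moderate. Sooner or later a large region becomes very crowded, and it then delivers bits at about the plateau rate. If more than that is offered, the backlog can sustain itself forever. This is also why the noise and the fading enter the delay bound but not the threshold.

\section{Case Studies}\label{sec:cases}
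\begin{table}[t]
\centering
\caption{Critical traffic for $T=0$. For links of length $T$, multiply the last column by $L(T)/L_0$.}
\label{tb:path}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|l|}
\hline
$L(r)/L_0$ & Parameters & $\gamma/(L_0r_0^2)$ & $\lambda_c\E[\sigma]$\\\hline
$\min(1,(r/r_0)^{-\eta})$ & $\eta>2$ & $\frac{\eta}{2(\eta-2)}$ & $\frac{\eta-2}{\pi\ln(2)\eta r_0^2}$\\\hline
$(1+r/r_0)^{-\eta}$ & $\eta>2$ & $\frac1{(\eta-1)(\eta-2)}$ & $\frac{(\eta-1)(\eta-2)}{2\pi\ln(2)r_0^2}$\\\hline
$(1+r^2/r_0^2)^{-\eta/2}$ & $\eta>2$ & $\frac1{\eta-2}$ & $\frac{\eta-2}{2\pi\ln(2)r_0^2}$\\\hline
$e^{-(r/r_0)^\beta}$ & $\beta>0$ & $\frac{\Gamma(2/\beta)}\beta$ & $\frac\beta{2\pi\ln(2)\Gamma(2/\beta)r_0^2}$\\\hline
\end{tabular}
\end{table}

\subsection{Power-law and stretched exponential models}
The theorems require no monotonicity, smoothness, or finite range of $L$, so applying them amounts to computing $\gamma$. Table~\ref{tb:path} does this for four of the models considered in \cite{AAB19}, written with a reference distance $r_0>0$. For the bounded power laws, a positive amount of traffic can be carried for every exponent $\eta>2$.

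\subsection{Heavy-tailed files}
Let $|v|=T$, and let the files be Pareto with index $a$, a case singled out in \cite{SB17} for its relevance to Internet traffic. If $a\le1$, the network is strongly unstable for every $\lambda>0$. If $a>1$, the threshold equals the one for exponential files with the same mean. Below it, the mean delay is finite even when the files have infinite variance.

In this stable case, $\PP^0\{W_0^*>x\}$ is of exact order $x^{-a}$. The lower bound comes from $W_0^*\ge N_0b_0$. For the upper bound, let $Z$ be a unit exponential variable independent of $b$. Theorem~\ref{th:tails} gives
\begin{align}
\PP^0\{W_0^*>x\}\le C\,\E\left[e^{-\theta x/b}\right]=C\,\PP\{b>\theta x/Z\}\le C'\E[Z^a]x^{-a}.\notag
\end{align}

\subsection{Random link lengths}
If $\sigma$ is independent of $v$, then $L(T)$ in Corollary~\ref{cor:thr} is replaced by the harmonic mean $1/\E[1/L(|v|)]$. Rare long links can therefore be decisive. For example, let $L(r)=L_0e^{-(r/r_0)^2}$, and let $v$ be an isotropic Gaussian vector with $\E[|v|^2]=T^2$. Then $|v|^2$ is exponential, and the critical traffic is
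\begin{align}
\frac{(1-T^2/r_0^2)^+}{\pi\ln(2)r_0^2}.\notag
\end{align}
For $T\ge r_0$, no positive arrival rate can be sustained.

\subsection{Bounded networks}
Finally, consider the original setting of \cite{SB17}, where $\R^2$ is replaced by a square torus and distances are measured on the torus. Define $\rho$ with $2\pi\gamma$ replaced by the integral of the path loss over the torus, assumed positive. The state is the finite set of active links together with their residual files.

\begin{corollary}\label{cor:torus}
Theorems~\ref{th:stable}--\ref{th:unstable} hold on the torus. If $\rho<1$, the stationary law is unique, and the state converges to it in total variation from every initial state.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:torus}.
\end{proof}

\section{Conclusion}\label{sec:conc}
The spatial birth-death wireless network on the infinite plane is stable when $\rho<1$ and strongly unstable when $\rho>1$, for every physically feasible path loss and every file size distribution. In the stable phase, the delay of a file is at most proportional to its size, up to a factor with an exponential tail. The proof finds a family of dense Poisson networks inside the dynamic one by ordering the arrivals by relative age, and this explains why the threshold coincides with the densification plateau. We have not decided the case $\rho=1$, or whether the plane supports stationary regimes other than the minimal one. We also do not claim that the order $(1-\rho)^{-2}$ in \eqref{eq:delay} is optimal. Extending the method to networks with carrier sensing \cite{BFF26} is another natural direction.

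\appendices
\section{Proof of Lemma~\ref{le:constr}}\label{app:constr}
Longer sojourn times enlarge the active sets and lower the rates. Hence $\T$ and $\T_B$ are non-decreasing.

They are also continuous along increasing sequences. Let $W^k\uparrow W$. At each time, the active sets of $W^k$ increase to that of $W$. By dominated convergence in \eqref{eq:rate}, the rates $\mu_i^k(t)$ decrease to $\mu_i(t)$. Let $w=\lim_k(\T W^k)_i$, which is at most $(\T W)_i$. If $w<\infty$, then $\int_{t_i}^{t_i+w}\mu_i^k(t)dt\ge b_i$ for all $k$. The rates are bounded, so this inequality passes to the limit, and $(\T W)_i\le w$. Thus $\T W^k\uparrow\T W$.

By induction, $V^n$ is non-decreasing in $n$, and so $V^n\le\T_BV^{n-1}\le\T V^n$. By continuity, the limit $W^B$ satisfies $W^B=\T_BW^B$. If $\T_BV\le V$, induction gives $V^n\le V$ for all $n$, and hence $W^B\le V$. This proves 1) and 2), and it shows that $W^B$ is the least solution.

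If $B\subset B'$, then $\T_BW^{B'}\le W^{B'}$, and so $W^B\le W^{B'}$. In 3), the sequence $W^{B_k}$ therefore increases to a limit that is at most $W^B$. By continuity, this limit solves $W=\T_BW$, so it equals $W^B$.

\section{Proof of Lemma~\ref{le:rate}}\label{app:rate}
Let $I=I_i(t)$, and let $Y=\sum_jh_jg_{ij}$, where the sum is over the active links $j\ne i$. Then $Y$ is independent of $h_i$ and has mean $I$. Since $\ln(1+z)\ge z/(1+z/2)$ for $z\ge0$,
\begin{align}
\mu_i(t)\ge\E_h\left[\frac{h_i}{N_0+Y+h_is_i/2}\right]\ge\frac1{\E_h[h_i(N_0+Y+h_is_i/2)]}\ge\frac1{c+I}.\notag
\end{align}
The middle step is Jensen's inequality under the probability measure with density $h_i$.

For the upper bound, let $\Lambda(z)=\E[e^{-zh}]$. For $0\le g\le L_0$, the concavity of $x^{g/L_0}$ gives $\Lambda(zg)\le\Lambda(zL_0)^{g/L_0}$. Therefore
\begin{align}
\mu_i(t)\le\E_h\left[\frac1{N_0+Y}\right]=\int_0^\infty e^{-zN_0}\prod_j\Lambda(zg_{ij})dz\le\int_0^\infty e^{-zN_0}\Lambda(zL_0)^{I/L_0}dz.\notag
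\end{align}
The right derivative of $\Lambda$ at $0$ is $-1$. Hence there is $z_0>0$ such that $\Lambda(zL_0)\le e^{-zL_0/(1+\delta/2)}$ on $[0,z_0]$. Splitting the integral at $z_0$, and using that $\Lambda$ decreases, we get
\begin{align}
\mu_i(t)\le\frac{1+\delta/2}I+\frac{e^{-z_0I/(1+\delta/2)}}{N_0}.\notag
\end{align}
This is at most $(1+\delta)/I$ for all large $I$, including $I=\infty$.

\section{Proof of Theorem~\ref{th:tails}}\label{app:tails}
Let $\epsilon=(1-\rho)/3$, $\alpha=\rho+2\epsilon<1$, and $\kappa=\epsilon^2/(4L_0)=2\theta$. We work with $V=V^n$. The constants $C_1,C_2,\dots$ depend only on $\rho$, $c$, $L_0$, and $\gamma$, and not on $n$.

\textit{Step 1: The slowdown of active links.} Fix $m\ge1$. Let $H_i$ be the sum of $g_{ij}$ over the links $j\ne i$ that are active at time $0$ and have $u_j>m$. Then $I_i(0)\le F_i(m)+H_i$. An active link with $I_i(0)>\alpha m$ thus falls in at least one of the following cases:
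\begin{enumerate}
\item $u_i>m$;
\item $0\le u_i\le m$ and $F_i(m)>(\rho+\epsilon)m$;
\item $0\le u_i\le m$ and $H_i>\epsilon m$.
\end{enumerate}
We bound the mean number of such links with $x_i\in U$. Active links have $u_i<S_i$, so the first case contributes at most $\av{S\ind{S>m}}$. By the Mecke formula and \eqref{eq:conc}, the second contributes at most $\nu me^{-\kappa m}$. The third contributes at most
\begin{align}
\frac1{\epsilon m}\E\sum_{i:\,x_i\in U,\,0\le u_i\le m}H_i&=\frac1{\epsilon m}\av{G(m)\ind{u>m}}\label{eq:t1}\\
&\le\frac1\epsilon\av{S\ind{S>m}}+\frac{\nu L_0}{\epsilon^2\kappa}e^{-\kappa m}.\label{eq:t2}
\end{align}
Here \eqref{eq:t1} is an application of \eqref{eq:mtp}. For \eqref{eq:t2}, note that if $u_j>m$, then
\begin{align}
G_j(m)\le G_j(u_j)\le u_j+(G_j(u_j)-(\rho+\epsilon)u_j)^+,\notag
\end{align}
and bound the sum of the last term by \eqref{eq:mecke} and \eqref{eq:conc}. Adding the three cases,
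\begin{align}
\av{\ind{I>\alpha m}}\le C_1\av{S\ind{S>m}}+C_1me^{-\kappa m},\qquad m\ge1.\label{eq:t3}
\end{align}
It follows that
\begin{align}
\av{e^{\kappa S}}&\le e^{\kappa c}\av{e^{\kappa I}}\le e^{\kappa c}\left(e^{\kappa\alpha}\av1+\int_1^\infty\kappa\alpha e^{\kappa\alpha m}\av{\ind{I>\alpha m}}dm\right)\label{eq:t4}\\
&\le C_2\av{1+Se^{\kappa\alpha S}}+C_2\label{eq:t5}\\
&\le\tfrac12\av{e^{\kappa S}}+C_3\av1+C_2,\label{eq:t6}
\end{align}
where \eqref{eq:t4} uses Lemma~\ref{le:jensen}, \eqref{eq:t5} uses \eqref{eq:t3} and $\alpha<1$, and \eqref{eq:t6} uses $\alpha<1$ again. The left side is finite because $S\le n$, and $\av1$ is bounded by Theorem~\ref{th:stable}. Hence $\av{e^{\kappa S}}\le C_4$. In particular, $\av{\ind{u>m}}\le C_4e^{-\kappa m}$.

\textit{Step 2: The interference at a location.} The part of $I(z,0)$ due to links with $u_j\le m$ is at most a variable distributed as $X_m$. The transmitters of the remaining active links form a stationary point process. It has the same density as their receivers, namely $\av{\ind{u>m}}$. By Campbell's theorem, their contribution has mean $2\pi\gamma\av{\ind{u>m}}$. Then \eqref{eq:conc} and Markov's inequality give, for $m\ge1$,
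\begin{align}
\PP\{I(z,0)>m\}\le e^{-\kappa m}+\frac{2\pi\gamma C_4}{\epsilon m}e^{-\kappa m}.\notag
\end{align}
Thus $\E[e^{\theta I(z,0)}]\le C_5$. Letting $n\to\infty$ and using stationarity proves the first claim.

\textit{Step 3: A given file.} Consider an auxiliary network driven by $\Psi$, in which the normalized rate of link $i$ is $1/(c+L_0+I_i(t))$. Lemma~\ref{le:constr} holds for it with the same proof. Apart from that lemma, Theorem~\ref{th:stable} and the two steps above used only the lower bound in Lemma~\ref{le:rate}. They therefore apply with $c+L_0$ in place of $c$. Let $\tilde W$ be the least solution of the auxiliary network on $\R^2\times\R$, and let $\tilde I$ be its interference. Then $\E[e^{\theta\tilde I(0,t)}]\le C_6$ for all $t$.

Now add link $0$ to $\Psi$, and extend $\tilde W$ by $\tilde W_0=\infty$. The new link adds at most $L_0$ to the interference at any receiver. By Lemma~\ref{le:rate}, the extended family satisfies $\T\tilde W\le\tilde W$. Lemma~\ref{le:constr} gives $W^*\le\tilde W$, and so $I_0(t)\le\tilde I(0,t)$ under $W^*$.

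For $y>0$, let $J$ be the average of $\tilde I(0,t)$ over $[0,yb_0]$. If $W_0^*>yb_0$, the computation in \eqref{eq:harm} on this interval gives $J\ge y-c$. The field $\tilde I$ is independent of $(v_0,\sigma_0)$, so Jensen's inequality gives $\E^0[e^{\theta J}\mid v_0,\sigma_0]\le C_6$. Markov's inequality now proves the second claim.

\section{Proof of Theorem~\ref{th:unstable}}\label{app:unstable}
We use the following consequence of \eqref{eq:mgf}, obtained with $\theta=-a/(2L_0)$:
\begin{align}
\PP\{X\le(1-a)\E[X]\}\le e^{-a^2\E[X]/(4L_0)},\qquad0<a<1.\label{eq:low}
\end{align}

\textit{Step 1: A spatial profile.} For $K\ge1$ and $z\in\R^2$, let
\begin{align}
k(z)=\lambda\E\left[bL(|z-v|)\ind{1/K\le b\le K}\right].\notag
\end{align}
This function is radial, and its integral increases to $\rho$ as $K\to\infty$. Fix $K$ with $\int k>1$. For $A>0$, let $Q=[-A,A]^2$, and set
\begin{align}
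\varphi(x)=\cos\left(\frac{\pi x}{2A}\right)\ind{|x|\le A},\qquad q(z)=\varphi(z_1)\varphi(z_2).\notag
\end{align}
As $A\to\infty$, $\int kq\to\int k$. Fix $A$ and $\delta\in(0,1)$ such that $\int kq\ge(1+\delta)^4$.

For real $x$ and $z$, we have $\varphi(x+z)+\varphi(x-z)\ge2\varphi(x)\varphi(z)$. This is trivial unless $|x|,|z|\le A$. In that case it follows from the addition formula, since $\varphi(w)\ge\cos(\pi w/(2A))$ for $|w|\le2A$. The function $k$ is even in each coordinate, so averaging over the four sign changes gives the first inequality in
\begin{align}
(k*q)(x)\ge(1+\delta)^4q(x),\qquad(k*q)(x)\ge k_0>0,\qquad x\in Q.\label{eq:prof}
\end{align}
For the second, by symmetry take $x\in[0,A]^2$. Then $q(x-z)>0$ for $z\in(0,A)^2$, and $\int_{(0,A)^2}k=\frac14\int_Qk>0$. Thus the continuous function $k*q$ is positive on the compact set $Q$, and we let $k_0$ be its minimum there.

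Let $\tau=N_0/(2K)$ and $\epsilon=\delta/K$. Call link $i$ \emph{selected} if $x_i\in Q$, $1/K\le b_i\le K$, and $t_i>-\tau$. We assign to each selected link a target departure time $d_i$.

\textit{Step 2: Links arriving after time $0$.} For a selected link with $t_i>0$, set
\begin{align}
d_i=t_i\left(1+\epsilon b_iq(x_i)\right).\notag
\end{align}
For an integer $n\ge1$, let $\mathcal A_n$ be the set of selected links with $0<t_j\le n$ and $d_j>n+1$. Given the position and the mark of $j$, the admissible arrival times form an interval, possibly empty, of length at least
\begin{align}
n-\frac{n+1}{1+\epsilon b_jq(x_j)}\ge\frac{n\epsilon b_jq(x_j)}{1+\delta}-1.\label{eq:len}
\end{align}
For $x\in Q$, the Poisson sum $\sum_{j\in\mathcal A_n}L(|x-y_j|)$ therefore has mean at least
\begin{align}
\frac{n\epsilon(k*q)(x)}{1+\delta}-2\pi\gamma\lambda\ge(1+\delta)\ell_n(x),\qquad\text{where }\ell_n(x)=\frac{(n+1)\epsilon(k*q)(x)}{(1+\delta)^3}.\notag
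\end{align}
The inequality holds for all large $n$, uniformly in $x\in Q$, because $k*q\ge k_0$. By \eqref{eq:low}, the sum is then below $\ell_n(x)$ with probability at most $e^{-\kappa'n}$, for a constant $\kappa'>0$. By the Mecke formula, the mean number of selected links with $0<t_i\le n+1$ that violate
\begin{align}
\sum_{j\in\mathcal A_n\setminus\{i\}}g_{ij}\ge\ell_n(x_i)\label{eq:E1}
\end{align}
is at most $4A^2\lambda(n+1)e^{-\kappa'n}$, which is summable in $n$.

Let $E_1$ be the event that there is no such violation for any $n\ge n_0$. Fix the integer $n_0$ so large that $\PP(E_1)\ge3/4$, and that $\ell_n\ge I_\delta$ on $Q$ for all $n\ge n_0$.

\textit{Step 3: The initial burst.} Call the selected links with $t_i\le0$ \emph{seeds}, and set $d_i=n_0$ for them. Let $I_*=\max\{I_\delta,4(1+\delta)Kn_0\}$. Let $E_2$ be the event that, for every selected link $i$ with $t_i\le n_0$, the sum of $g_{ij}$ over the seeds $j\ne i$ is at least $I_*$.

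Let $\PP_M$ be the law of the arrivals when the intensity of the seeds is multiplied by $M$. The seeds have a finite intensity measure, so $\PP_M$ is absolutely continuous with respect to $\PP$. Under $\PP_M$, the power received from the seeds at any $x\in Q$ has mean at least $M\tau k_0/K$. Once this is at least $2I_*$, the Mecke formula and \eqref{eq:low} give
\begin{align}
\PP_M(E_2^c)\le4A^2\lambda(M\tau+n_0)\exp\left(-\frac{M\tau k_0}{16KL_0}\right).\notag
\end{align}
This is at most $1/4$ for large $M$. The event $E_1$ does not involve the seeds, so $\PP_M(E_1\cap E_2)\ge1/2$. By absolute continuity, $\PP(E_1\cap E_2)>0$.

\textit{Step 4: No selected link leaves early.} Let $V$ be any family with $V_i\ge(\T V)_i$ for all selected $i$. We claim that, on $E_1\cap E_2$, every selected link satisfies $t_i+V_i\ge d_i$.

Suppose not. Only finitely many selected links arrive before any given time. Hence, among those with $t_i+V_i<d_i$, there is one with the smallest departure time. Call it $i$, and let $t^*=t_i+V_i$. Then every selected link $j$ is active throughout $[t_j,\min(d_j,t^*))$. In particular, all seeds are active on $[0,\min(n_0,t^*))$. By $E_2$ and Lemma~\ref{le:rate},
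\begin{align}
\mu_i(t)\le\frac1{4Kn_0}\qquad\text{for }\max(t_i,0)\le t<\min(n_0,t^*).\label{eq:early}
\end{align}

If $i$ is a seed, then $t^*<n_0$, and
\begin{align}
\int_{t_i}^{t^*}\mu_i(t)dt\le\frac\tau{N_0}+\frac1{4K}=\frac3{4K}<b_i.\notag
\end{align}

If $i$ is not a seed, then $q(x_i)>0$, since $d_i>t^*\ge t_i$. We show that $\mu_i(t)\le1/(\epsilon q(x_i)t_i)$ on $[t_i,t^*)$. For $t<n_0$, this follows from \eqref{eq:early}, because $\epsilon q(x_i)t_i\le n_0$. For $t\ge n_0$, let $n=\lfloor t\rfloor$. All links of $\mathcal A_n$ are active at $t$, so \eqref{eq:E1} and \eqref{eq:prof} give
\begin{align}
I_i(t)\ge\ell_n(x_i)\ge\max\{I_\delta,(1+\delta)\epsilon q(x_i)t_i\},\notag
\end{align}
and Lemma~\ref{le:rate} applies. Consequently,
\begin{align}
\int_{t_i}^{t^*}\mu_i(t)dt<\frac{d_i-t_i}{\epsilon q(x_i)t_i}=b_i.\notag
\end{align}
In both cases $(\T V)_i>V_i$, which is a contradiction. The claim follows.

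\textit{Step 5: Linear growth.} Let $D$ be a disc centered at the origin. By \eqref{eq:len}, the number of links of $\mathcal A_n$ with receiver in $D$ is Poisson with mean at least $2a_Dn$ for large $n$, for some $a_D>0$. By \eqref{eq:low} and the Borel--Cantelli lemma, this number a.s. exceeds $a_Dn$ for all large $n$. On $E_1\cap E_2$, all these links are active throughout $[n,n+1]$, for any $V$ as in Step 4.

The process $\Psi$ is ergodic under the unit time shift. Hence there is a.s. an integer $t_0>\tau$ such that $E_1\cap E_2$ occurs when the time origin is moved to $t_0$. The corresponding selected links all arrive after time $0$, so Step 4 applies to the network started empty at $0$. Thus $\liminf_{t\to\infty}N_t(D)/t\ge a_D$ a.s. By spatial stationarity, linear growth holds a.s. in all discs with rational center and radius, and therefore in every disc.

Finally, links present at time $0$ can only lower the rates. Take any solution from any initial configuration, let $V$ be the sojourn times of its new arrivals, and extend $V$ by zero. Then $\T_BV\le V$ for $B=\R^2\times[0,\infty)$, and Lemma~\ref{le:constr} gives $V\ge W^B$. The linear growth therefore holds for this solution too. It is incompatible with $N_t(D)$ being finite and stationary in $t$.

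\section{Proof of Corollary~\ref{cor:torus}}\label{app:torus}
The proofs of Theorems~\ref{th:stable} and~\ref{th:tails} carry over when $U$ is the whole torus and the sums over $x_i\in U$ are divided by its area. In Appendix~\ref{app:unstable}, take $Q$ to be the torus and $q=1$, and replace $4A^2$ by the area. Then $k*q=\int k>1$, which gives \eqref{eq:prof} for small $\delta$. The remaining steps are the same.

Let $\rho<1$. Consider two copies of the network with the same arrivals after time $0$, each starting with at most $n_1$ links. Let $\tilde W$ be the least solution, on the whole time axis, of the auxiliary network with rates $1/(c+n_1L_0+I_i(t))$. As in Step 3 of Appendix~\ref{app:tails}, this network is stable, and $\tilde W$ bounds the sojourn times of the new arrivals in both copies.

By induction on $n$ in Lemma~\ref{le:constr}, the active set at time $t$, under $\tilde W$ or $W^*$, depends only on the arrivals up to $t$. If the arrivals after time $0$ are deleted, the finitely many links active at $0$ in the auxiliary network all leave by some finite time $Z$. Choose $z$ with $\PP\{Z\le z\}>0$. Independently of $Z$, there is no arrival in $(0,z+1]$ with positive probability. Hence the auxiliary network is empty throughout $[z,z+1]$ with positive probability. By ergodicity, it is a.s. empty on infinitely many disjoint unit intervals after time $0$.

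On each of these intervals, every remaining initial link is served at normalized rate at least $1/(c+n_1L_0)$. All initial links therefore leave in finite time. On the next such interval both copies are empty, and they coincide from then on.

The state of $W^*$ at time $0$ is finite and independent of the later arrivals, so its law is stationary for the dynamics. Coupling it with an arbitrary initial state as above gives the convergence in total variation, and hence the uniqueness.

\end{document}
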